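# Products of quaternion Ginibre matrices without the generalized Schur decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Ipsen's theorem on the joint eigenvalue density and the Pfaffian correlation functions of a product of independent induced quaternion Ginibre matrices. The factors are never triangularized simultaneously. Instead, we integrate the density of the product over one off-diagonal row. Polar coordinates show that this operation respects products, and the eigenvalue density follows by induction on the matrix size. The Pfaffian and its kernel come from regrouping the terms of a single 2-form. No result of random matrix theory is assumed, not even Ginibre's theorem for one factor.

## 1. The theorem and its known proofs

Let $M_N$ be the space of $N\times N$ quaternion matrices, with Lebesgue measure and $\|X\|^2=\sum|X_{ab}|^2$. View $\mathbb H^N$ as $\mathbb C^{2N}$, with scalars acting on the right. Write $\det X$ and $\chi_X$ for the determinant and characteristic polynomial of $X$ on this complex space.

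The map $v\mapsto v\mathbf j$ is antilinear, commutes with $X$, and has square $-1$. Hence
$$\chi_X(t)=\prod_{a=1}^N(t-z_a)(t-\bar z_a),\qquad z_a\in\mathbb C_+=\{\operatorname{Im}z\ge0\}.$$
In particular $\det X\ge 0$. We write $\operatorname{spec}X$ for the multiset $\{z_1,\dots,z_N\}$.

Fix $m_1,\dots,m_n>-1$. Let $X_1,\dots,X_n\in M_N$ be independent, with densities proportional to
$$g_{\ell,N}(X)=(\det X)^{m_\ell}e^{-\|X\|^2},\qquad \ell=1,\dots,n.$$
Define the weight $w=u_1\circledast\cdots\circledast u_n$, where
$$u_\ell(r)=r^{2m_\ell}e^{-r^2},\qquad (u\circledast v)(s)=2\pi\int_0^\infty u(s/r)\,v(r)\,\frac{dr}{r}.$$
Moments multiply under $\circledast$, so for $\operatorname{Re}a\ge0$,
$$s_a:=\int_{\mathbb C}|z|^{2a}w(|z|)\,d^2z=\prod_{\ell=1}^n\pi\,\Gamma(m_\ell+a+1).$$
By Mellin inversion, $w$ is the Meijer function $w(r)=\pi^{n-1}G^{n,0}_{0,n}(m_1,\dots,m_n\mid r^2)$. Finally, put
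$$p_j(z)=\sum_{a=0}^j z^{2a}\prod_{h=a+1}^j\prod_{\ell=1}^n(m_\ell+2h),\qquad
\kappa(x,y)=\sum_{j=0}^{N-1}\frac{x^{2j+1}p_j(y)-y^{2j+1}p_j(x)}{s_{2j+1}}.$$

**Theorem** (Ipsen [1]; unequal parameters appear in [7, 8]). *Let $n,N\ge1$.*

**(a)** *The points of $\operatorname{spec}(X_1\cdots X_n)$, in uniformly random order, have density $Q_N/Z_N$ on $\mathbb C_+^N$, where $Z_N$ is a normalizing constant and*
$$Q_N(z_1,\dots,z_N)=\prod_{a}w(|z_a|)\,|z_a-\bar z_a|^2\prod_{a<b}|z_a-z_b|^2|z_a-\bar z_b|^2 .$$

**(b)** *We have $Z_N=N!\,s_1s_3\cdots s_{2N-1}$. For $1\le k\le N$, the correlation functions*
$$R_k(z_1,\dots,z_k)=\frac{N!}{(N-k)!\,Z_N}\int_{\mathbb C_+^{N-k}}Q_N\,d^2z_{k+1}\cdots d^2z_N$$
*are given by*
$$R_k=\prod_{a=1}^k(\bar z_a-z_a)\,w(|z_a|)\;
\operatorname{Pf}\begin{bmatrix}\kappa(z_a,z_b)&\kappa(z_a,\bar z_b)\\ \kappa(\bar z_a,z_b)&\kappa(\bar z_a,\bar z_b)\end{bmatrix}_{a,b=1}^k .$$

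*Conventions.* The case treated in [1] is $m_1=\dots=m_n\ge0$. Our Gaussian has the scale for which the weight in [1] is written. If $\|X\|^2$ is replaced by the $2N\times2N$ trace $2\|X\|^2$, all eigenvalues are divided by $2^{n/2}$. The prekernel printed in the preprint of [1] is $2\kappa$. It is $\kappa$ that gives the total mass $2N$ on $\mathbb C$ and the radial density stated there (see Section 5).

### Previous proofs

For $n=1$, part (a) is due to Ginibre [2], and part (b) is found in Mehta [3] and Kanzieper [4]. Akemann [5] treated $n=2$. For general $n$, Ipsen [1] followed the method of Akemann and Burda [6] for complex matrices. Further accounts and extensions are in [7, 8, 9]. This proof has three stages.

1. Triangularize all factors simultaneously, as $X_\ell=U_\ell(\Lambda_\ell+T_\ell)U_{\ell+1}^{-1}$ with $U_{n+1}=U_1$, and remove the non-uniqueness.
2. Compute the Jacobian of this substitution in $4nN^2$ real variables. This uses differential forms on $n$ copies of $Sp(N)/U(1)^N$, a suitable ordering of the entries, and determinants that couple the factors cyclically.
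3. Apply de Bruijn's formula and Kanzieper's theorem on correlation functions, and find the skew-orthogonal polynomials. A general construction of these polynomials was later given in [10].

As far as I know, this remains the simplest proof available. It is the route described in November 2026 by Atacan, Aygün and Lee [11], who use the theorem to obtain local scaling limits.

For *complex* matrices, Kieburg and Kösters [12, 13] found another route, through the Harish transform, the spherical transform and singular values. It uses the Gelfand–Naimark determinant formula for spherical functions, which is specific to the complex case.

### What is new

The contribution is the proof, which replaces all three stages.

- Stages 1 and 2 are replaced by polar coordinates and the removal of one eigenvector from one matrix. The only Jacobian to be computed is that of $h\mapsto hq-Eh$, and it does not involve $n$. The number of factors enters only by iterating a short identity for two factors (Lemma 2).
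- Stage 3 is replaced by an identity that is checked on a basis. The polynomials $p_j$ appear as coordinates in that basis, so there are no skew-orthogonality relations to solve or verify.

The ingredients have precedents. Removing one eigenvector is the partial Schur decomposition of Edelman, Kostlan and Shub [14]; see also [15]. Lemma 2 is an elementary instance of Harish-Chandra's principle that the Abel (or Harish) transform respects convolution [16, Ch. IV]. The link between that transform and complex eigenvalue densities is in [12]. Exterior algebra is an established tool for such integrals [17, 18], and the tridiagonal moment structure for $n=1$ appears in [3]. Everything we need from these ideas is proved below.

Beyond linear algebra and Tonelli's theorem, we use only the change of variables formula with multiplicities [19, §3.3]. It states that if $\Phi:\mathbb R^d\to\mathbb R^d$ is $C^1$ and $\Psi\ge0$ is Borel, then
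$$\int\Psi(\Phi(x))\,|\operatorname{Jac}\Phi(x)|\,dx=\int\Psi(y)\,\#\Phi^{-1}(y)\,dy.\tag{1}$$

## 2. Two integration formulas

In Sections 2 and 3, integrands are Borel with values in $[0,\infty]$. Matrix densities are set to zero on singular matrices. "Unitary" means quaternion unitary, and $\propto$ means equality up to a constant in $(0,\infty)$. Note that multiplication by $X$, acting on columns or on rows, scales Lebesgue measure by $(\det X)^2$.

For $N\ge2$ and a function $\Psi$ on $M_N$, define
$$\Psi^\flat(q,E)=\int_{\mathbb H^{N-1}}\Psi\begin{pmatrix}q&b\\0&E\end{pmatrix}db,\qquad q\in\mathbb H,\quad E\in M_{N-1}.$$
Every quaternion $q$ is conjugate to the complex number $z_q=\operatorname{Re}q+i|\operatorname{Im}q|\in\mathbb C_+$.

The proof rests on the fact that the same function $\Psi^\flat$ occurs in both formulas below. The first will handle products and the second will handle eigenvalues.

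**Lemma 1.** *There are constants $\sigma_N,c_N\in(0,\infty)$ with the following properties.*

(i) *If $\Psi(UP)=\Psi(P)$ for all unitary $U$, then*
$$\int_{M_N}\Psi=\sigma_N\int_{M_{N-1}}\int_0^\infty\Psi^\flat(r,E)\,r^{4N-1}\,dr\,dE.$$

(ii) *If $\Psi(UPU^{-1})=\Psi(P)$ for all unitary $U$, then*
$$\int_{M_N}\Psi=c_N\int_{M_{N-1}}\int_{\mathbb H}\Psi^\flat(q,E)\,|\chi_E(z_q)|^2\,dq\,dE.$$

*Proof.* (i) Fix the first column $y$, and apply a unitary matrix that takes it to $(|y|,0,\dots,0)^T$. This preserves Lebesgue measure on the other columns, so the integral over them is $\int\Psi^\flat(|y|,E)\,dE$. Now use polar coordinates for $y\in\mathbb R^{4N}$.

(ii) For $x\in\mathbb H^{N-1}$ put
$$L_x=\begin{pmatrix}1&0\\x&I\end{pmatrix},\qquad B=\begin{pmatrix}q&b\\0&E\end{pmatrix},\qquad \Phi(x,B)=L_xBL_x^{-1}.$$
This is a polynomial map between real vector spaces of dimension $4N^2$. We apply (1) to it.

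*Multiplicity.* The preimages of $P$ correspond to the $P$-invariant lines of the form $\binom1x\mathbb H$. Almost every $P$ satisfies two conditions:

- $\chi_P$ has simple roots;
- the first rows of $I,P,\dots,P^{N-1}$ form an invertible matrix.

Indeed, each condition says that a polynomial in the real coordinates of $P$ does not vanish. The first holds for $\operatorname{diag}(i,2i,\dots,Ni)$ and the second for a cyclic permutation matrix.

The invariant lines are the spaces $v\mathbb H=v\mathbb C\oplus v\mathbf j\mathbb C$ with $v\ne0$ and $Pv=vz$ for some $z\in\mathbb C$. By the first condition there is exactly one for each pair $z_a,\bar z_a$. By the second, $v_1\neq0$, because the first coordinate of $P^kv$ is $v_1z^k$. So almost every $P$ has exactly $N$ preimages.

*Jacobian.* The derivative of $\Phi$ at $(x,B)$ is
$$(h,B')\longmapsto L_x\,(B'+HB-BH)\,L_x^{-1},\qquad H=\begin{pmatrix}0&0\\h&0\end{pmatrix}.$$
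The outer conjugation preserves volume. The inner map is the identity on $B'$, and its lower left block is $hq-Eh$. So we need the real determinant of $h\mapsto hq-Eh$.

Write $q=\alpha z_q\alpha^{-1}$. In the variable $h\alpha$, this map is the complex linear map $z_q-E$. Its real determinant is therefore $J(B):=|\chi_E(z_q)|^2$, and (1) gives
$$N\int\Psi=\iint\Psi(L_xBL_x^{-1})\,J(B)\,dB\,dx.$$

*Removing $x$.* By Gram–Schmidt, $L_x=U_xT_x$ with $U_x$ unitary and $T_x$ upper triangular, both continuous in $x$. Thus $\Psi(L_xBL_x^{-1})=\Psi(T_xBT_x^{-1})$.

The substitution $B\mapsto T_xBT_x^{-1}$ is a linear automorphism of the block triangular matrices, so it scales volume by a factor $\delta(x)>0$ depending only on $x$. It conjugates $q$ and $E$, so it preserves $J$. This proves the formula with $c_N=N^{-1}\int\delta(x)^{-1}dx$. Taking $\Psi(P)=e^{-\|P\|^2}$ shows that $c_N<\infty$. ∎

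## 3. The joint density: proof of (a)

If $X,Y\in M_N$ are independent with densities $f,g$, then $XY$ has density
$$(f*g)(P)=\int f(PY^{-1})\,g(Y)\,(\det Y)^{-2N}\,dY.\tag{2}$$
Call $f$ *bi-invariant* if $f(UPV)=f(P)$ for all unitary $U,V$. If $f$ and $g$ are bi-invariant, so is $f*g$. Left invariance is clear, and right invariance follows from the substitution $Y\mapsto YV$.

**Lemma 2.** *Let $f,g$ be bi-invariant on $M_N$, where $N\ge 2$. Suppose that*
$$f^\flat(q,E)=u(|q|)\,\tilde f(E),\qquad g^\flat(q,E)=v(|q|)\,\tilde g(E).$$
*Then $(f*g)^\flat(q,D)\propto(u\circledast v)(|q|)\,(\tilde f*\tilde g)(D)$.*

*Proof.* The integrand in (2) is invariant under $Y\mapsto UY$, so Lemma 1(i) applies to it. For
$$P=\begin{pmatrix}q&b\\0&D\end{pmatrix},\qquad Y=\begin{pmatrix}r&c\\0&E\end{pmatrix},$$
we have $\det Y=r^2\det E$, and therefore
$$(f*g)(P)=\sigma_N\int f\begin{pmatrix}q/r&(b-qc/r)E^{-1}\\0&DE^{-1}\end{pmatrix}
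g\begin{pmatrix}r&c\\0&E\end{pmatrix}dc\,\frac{dr}{r}\,\frac{dE}{(\det E)^{2N}}.$$
Integration over $b$ turns the first factor into $(\det E)^2f^\flat(q/r,DE^{-1})$. Integration over $c$ then turns the second into $g^\flat(r,E)$. Hence
$$(f*g)^\flat(q,D)=\sigma_N\int_0^\infty u(|q|/r)\,v(r)\,\frac{dr}r\;\int\tilde f(DE^{-1})\,\tilde g(E)\,\frac{dE}{(\det E)^{2(N-1)}}.\qquad∎$$

The density of $X_1\cdots X_n$ is proportional to $f_N=g_{1,N}*\cdots*g_{n,N}$. For a single factor the integral over $b$ is Gaussian, so
$$g_{\ell,N}^\flat(q,E)\propto u_\ell(|q|)\,g_{\ell,N-1}(E).$$
(With Lemma 1(i), this also shows inductively that $g_{\ell,N}$ is integrable.) Applying Lemma 2 repeatedly gives the key identity
$$f_N^\flat(q,E)\propto w(|q|)\,f_{N-1}(E).\tag{3}$$
For $N=1$, polar coordinates in (2) give $f_1(q)\propto w(|q|)$.

We now prove by induction on $N$ that, for all symmetric $F\ge0$,
$$\int_{M_N} F(\operatorname{spec}P)\,f_N(P)\,dP\propto\int_{\mathbb C_+^N}F\,Q_N,\tag{4}$$
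with a constant independent of $F$. This is statement (a).

The quaternions with $z_q=z$ form a 2-sphere of radius $\operatorname{Im}z$. So $q\mapsto z_q$ sends $dq$ to $\pi|z-\bar z|^2d^2z$, which proves (4) for $N=1$.

For $N\ge2$, apply Lemma 1(ii) to $\Psi(P)=F(\operatorname{spec}P)f_N(P)$. The spectrum of a block triangular matrix does not depend on $b$. By (3), the left side of (4) is therefore proportional to
$$\int_{\mathbb C_+}w(|z_1|)\,|z_1-\bar z_1|^2\int_{M_{N-1}}F(z_1,\operatorname{spec}E)\,|\chi_E(z_1)|^2f_{N-1}(E)\,dE\;d^2z_1 .$$
If $\operatorname{spec}E=\{z_2,\dots,z_N\}$, then
$$|\chi_E(z_1)|^2=\prod_{b=2}^N|z_1-z_b|^2|z_1-\bar z_b|^2,$$
which is symmetric in $z_2,\dots,z_N$. The induction hypothesis applies to the inner integral and gives (4). ∎

## 4. The correlation functions: proof of (b)

Work in the exterior algebra of $\mathbb C^{2N}$, with basis $e_0,\dots,e_{2N-1}$. Forms of degree two commute with each other. Put
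$$V(z)=\sum_{a=0}^{2N-1}z^ae_a,\qquad \omega(z)=(\bar z-z)\,w(|z|)\,V(z)\wedge V(\bar z),\qquad \varepsilon=\bigwedge_{j=0}^{N-1}(e_{2j+1}\wedge e_{2j}).$$
The Vandermonde determinant of $z_1,\bar z_1,\dots,z_N,\bar z_N$ equals $\prod_a(\bar z_a-z_a)\prod_{a<b}|z_a-z_b|^2|z_a-\bar z_b|^2$. Since $(\bar z-z)^2=-|z-\bar z|^2$, this gives
$$\omega(z_1)\wedge\cdots\wedge\omega(z_N)=Q_N\,\varepsilon.$$
Let $\Omega=\int_{\mathbb C_+}\omega(z)\,d^2z$. Integrating over all the variables, or over the last $N-k$, we get
$$\Omega^N=Z_N\,\varepsilon,\qquad \omega(z_1)\wedge\cdots\wedge\omega(z_k)\wedge\frac{\Omega^{N-k}}{(N-k)!}=R_k\,\frac{\Omega^N}{N!}.\tag{5}$$

We have $\omega(\bar z)=\omega(z)$ and $\int_{\mathbb C}z^a\bar z^b\,w(|z|)\,d^2z=s_a\delta_{ab}$. Therefore, with $e_{2N}=0$,
$$\Omega=\sum_{a=1}^{2N-1}s_a\,e_a\wedge e_{a-1}=\sum_{j=0}^{N-1}e_{2j+1}\wedge d_j,\qquad d_j=s_{2j+1}e_{2j}-s_{2j+2}e_{2j+2}.$$
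The passage from $(e_{2j})$ to $(d_j)$ is triangular with diagonal entries $s_{2j+1}$. So the $N$ pairs $(e_{2j+1},d_j)$ form a basis, and $Z_N=N!\prod_js_{2j+1}$.

Let $K$ be the alternating bilinear form with $K(e_{2j+1},d_j)=1$ for which different pairs are orthogonal. For any vectors $y_1,\dots,y_{2k}$,
$$y_1\wedge\cdots\wedge y_{2k}\wedge\frac{\Omega^{N-k}}{(N-k)!}=\operatorname{Pf}\big[K(y_a,y_b)\big]_{a,b=1}^{2k}\;\frac{\Omega^N}{N!}.\tag{6}$$
Indeed, both sides are multilinear and alternating, so we may take the $y_a$ to be distinct members of the basis $e_1,d_0,e_3,d_1,\dots$, listed in that order. The form $\Omega^{N-k}/(N-k)!$ is the sum of all products of $N-k$ distinct pairs. If the $y_a$ make up $k$ complete pairs, both sides equal $\Omega^N/N!$. Otherwise they meet more than $k$ pairs, so the left side vanishes. In that case some $y_a$ lacks its partner, so the matrix on the right has a zero row.

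It remains to write $V(z)$ in the new basis. Since $s_{2j}/s_{2j-1}=\prod_\ell(m_\ell+2j)$, we have $p_0=1$ and $p_j-(s_{2j}/s_{2j-1})\,p_{j-1}=z^{2j}$. This says exactly that
$$V(z)=\sum_{j=0}^{N-1}\Big(z^{2j+1}e_{2j+1}+\frac{p_j(z)}{s_{2j+1}}\,d_j\Big).$$
Hence $K(V(x),V(y))=\kappa(x,y)$. Apply (6) to $V(z_1),V(\bar z_1),\dots,V(z_k),V(\bar z_k)$ and compare with (5). This proves (b) and completes the proof of the theorem. ∎

## 5. Complement: the radial limits

Ipsen also derives the large-$N$ behaviour of the radial density, by a saddle point approximation. For completeness we deduce these limits from the theorem. Fix $n$ and let $m_1=\dots=m_n=m\ge0$.

Extend $R_1$ to $\mathbb C$ by $R_1(\bar z)=R_1(z)$, and let $\rho(r)$ be its average over $|z|=r$. In $(\bar z-z)\kappa(z,\bar z)$, only the leading term of each $p_j$ survives the averaging. So
$$\rho(r)=2w(r)\sum_{j=0}^{N-1}\frac{r^{4j+2}}{\pi^n\,\Gamma(m+2j+2)^n},\tag{7}$$
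which is the formula in [1].

**Proposition.** *As $t\to\infty$, uniformly in $m\ge0$ and $N\ge1$,*
$$n\pi\,t^{n-1}\rho(t^{n/2})=\sqrt{\frac n{2\pi}}\int_{(m-t)/\sqrt t}^{(m+2N-t)/\sqrt t}e^{-nx^2/2}\,dx+o(1).$$

*Proof.* In the convolution defining $w$, write the squared argument of $u_\ell$ as $te^{y_\ell}$, where $y_n=-y_1-\dots-y_{n-1}$. Then
$$\frac{w(t^{n/2})}{\pi^{n-1}t^{nm}}=\int_{\mathbb R^{n-1}}e^{-t\sum_\ell e^{y_\ell}}\,dy\sim n^{-1/2}\Big(\frac{2\pi}t\Big)^{(n-1)/2}e^{-nt}.$$
The last step is Laplace's method. The strictly convex function $\sum_\ell e^{y_\ell}$ has minimum $n$ at $0$, with Hessian determinant $n$. The integral does not depend on $m$ or $N$.

For $a=t+x\sqrt t>-1$ put $h_t(x)=\sqrt{2\pi t}\,e^{-t}t^a/\Gamma(a+1)$, and put $h_t(x)=0$ otherwise. Formula (7) becomes
$$n\pi t^{n-1}\rho(t^{n/2})=(1+o(1))\sqrt{\frac n{2\pi}}\cdot\frac2{\sqrt t}\sum_{j=0}^{N-1}h_t\Big(\frac{m+2j+1-t}{\sqrt t}\Big)^n.$$
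By Stirling's formula, $h_t(x)\to e^{-x^2/2}$ locally uniformly. Each $h_t$ is log-concave, so comparison with its values at $0$ and $\pm1$ gives $h_t(x)\le Ce^{-|x|/4}$ for all large $t$. The Riemann sum therefore differs from the stated integral by at most
$$\int_{\mathbb R}\ \sup_{|y-x|\le t^{-1/2}}\big|h_t(y)^n-e^{-nx^2/2}\big|\,dx.$$
This bound does not depend on $m$ or $N$, and it tends to zero by dominated convergence. ∎

Now let $N\to\infty$ with $m/(2N)\to\mu\in[0,\infty)$.

**Macroscopic and bulk density.** Take $t=2N\hat r^{2/n}$, with $\hat r>0$ and $\hat r^{2/n}\ne\mu,\mu+1$. Then
$$(2N)^{n-1}\rho\big((2N)^{n/2}\hat r\big)\longrightarrow\frac{\hat r^{2/n-2}}{n\pi}\,\mathbf 1\{\mu<\hat r^{2/n}<\mu+1\}.$$
In the bulk, $2\pi r\rho(r)\,dr=(1+o(1))\,d(r^{2/n})$, so the unfolded density is flat.

**Edges.** Put $r=\tau^{n/2}\pm\xi\sqrt n\,\tau^{(n-1)/2}$ with $\xi$ fixed. At the outer edge take $\tau=m+2N$ and the plus sign. At the inner edge, when $\mu>0$, take $\tau=m$ and the minus sign. Then $t=r^{2/n}=\tau\pm2\xi\sqrt{\tau/n}+O(1)$, and in both cases
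$$n\,r^{2-2/n}\rho(r)\longrightarrow\frac1{2\pi}\operatorname{erfc}(\sqrt2\,\xi).$$

**Origin.** For fixed $m$ and $r>0$, let $N\to\infty$ in (7). Since $\Gamma(m+2j+2)=4^j\,\Gamma(m+2)\,(\frac{m+2}2)_j(\frac{m+3}2)_j$,
$$\rho(r)\longrightarrow\frac{2r^2w(r)}{\pi^n\Gamma(m+2)^n}\;{}_1F_{2n}\Big(1;\tfrac{m+2}2,\dots,\tfrac{m+2}2,\tfrac{m+3}2,\dots,\tfrac{m+3}2;\frac{r^4}{4^n}\Big),$$
where each lower parameter occurs $n$ times.
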